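\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide, enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\vol}{vol}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\mO{\mathfrak{O}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\sem{\mathrm{ss}}

\title[On formal degrees for classical groups]{On formal degrees for classical groups over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

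\begin{document}

\begin{abstract}
Let $F$ be a local field of characteristic $p>0$, and let $G$ be a symplectic, special orthogonal or unitary group over $F$. We prove the formula of Hiraga, Ichino and Ikeda for the formal degree of every discrete series representation of $G$, together with the corresponding formula for the whole Plancherel density. The prime $p$ is arbitrary, and $G$ may be wildly ramified or non-quasi-split. The parameters in these formulas are characterized by Plancherel measures, and for quasi-split $G$ they refine those of Genestier and Lafforgue. We deduce the formulas from their $p$-adic counterparts by the method of close local fields. The bound on ramification that this requires is read off from the Plancherel density of a larger classical group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A rough version of the main result}

Let $G$ be a connected reductive group with compact center over a nonarchimedean local field $F$. Hiraga, Ichino and Ikeda (\cite{HII08}) conjectured that a discrete series representation $\pi$ of $G$ has formal degree
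\[ d(\pi)=\frac{\dim\rho}{|S_\phi|}\,|\gamma(0,\Ad\circ\phi,\psi)|. \]
Here $\phi$ is the Langlands parameter of $\pi$, $S_\phi$ is the component group of its centralizer, and $\rho$ is the irreducible representation of $S_\phi$ that labels $\pi$. For classical groups $S_\phi$ is abelian, so $\dim\rho=1$. Combined with Langlands' normalization of intertwining operators, the conjecture predicts the Plancherel density on the entire tempered dual.

For classical groups in characteristic zero, the conjecture is a theorem of Ichino, Lapid and Mao (\cite{ILM17}) and of Beuzart-Plessis (\cite{BP21}, \cite{BP25}). Their proofs use the endoscopic classification of representations of $p$-adic groups. This paper treats the local fields that remain.

\begin{thm}
Let $F$ be a local field of any positive characteristic. The conjectures of Hiraga, Ichino and Ikeda on formal degrees and on the Plancherel density hold for all symplectic, special orthogonal and unitary groups over $F$.
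\end{thm}

The groups meant here are those of forms over $F$ or over a separable quadratic extension of $F$. Quaternionic inner forms are not considered.

\subsection{The precise version}

Full definitions are in Section \ref{sec: notation}. The following objects appear in the statement.
\begin{enumerate}[(i)]
\item $G(V)$ is the classical group of a symplectic, quadratic or Hermitian space $V$ over $E$, where $[E:F]\le 2$. A parameter $\phi$ of $G(V)$ has a standard representation $\std(\phi)$ of $W_E\times\SL_2(\CC)$. For even orthogonal groups, parameters are taken up to the outer automorphism, as they are in characteristic zero.
\item $d(\pi)$ and $\mu_G$ denote the formal degree and the Plancherel density, for the Haar measure of \cite{HII08} associated to an additive character $\psi$.
\item A parameter is \emph{attached} to $\pi$ if it gives Langlands' formula, up to a constant, for the Plancherel measure of $\tau\otimes\pi$ for every unitary supercuspidal representation $\tau$ of every $\GL_r(E)$ (Definition \ref{df: attached}). In characteristic zero this property singles out the usual parameter.
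\item $\cL(\pi)$ is the semisimple parameter of Genestier and Lafforgue (\cite{GLa17}), viewed over $\CC$ by a fixed isomorphism $\overline{\mathbb Q}_\ell\cong\CC$.
\end{enumerate}

\begin{thm}\label{thm: main}
Let $F$ be a local field of positive characteristic, and $G=G(V)$ a nontrivial classical group over $F$.
\begin{enumerate}[(i)]
\item\label{parameter} Each discrete series representation $\pi$ of $G$ has a discrete parameter $\phi_\pi$ attached to it, unique up to equivalence.
\item\label{GL} If $G$ is quasi-split, the semisimplification of $\std(\phi_\pi)$ is $\std(\cL(\pi))$. This property also determines $\phi_\pi$.
\item\label{degree} For every discrete series representation $\pi$ of $G$,
\[ d(\pi)=\frac{|\gamma(0,\Ad\circ\phi_\pi,\psi)|}{|S_{\phi_\pi}|}. \]
\item\label{density} Let $\sigma$ be a discrete series representation of a Levi subgroup $M\subset G$. For almost all unitary unramified twists $\sigma_\lambda$ of $\sigma$,
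\begin{equation}\label{eqn: HII}
\mu_G\big(I_M^G(\sigma_\lambda)\big)=\frac{|\gamma^*(0,\Ad\circ\phi_{\sigma_\lambda},\psi)|}{|S_{\phi_{\sigma_\lambda}}|}.
\end{equation}
Here $\phi_{\sigma_\lambda}$ is the parameter of $G$ given by \eqref{eqn: Levi parameter}, and $\gamma^*$ is the regularized value at $0$.
\end{enumerate}
\end{thm}

\subsection{The case of split groups, and other earlier work}

The method of close local fields compares Galois groups through Deligne's isomorphism (\cite{Del84}) and Hecke algebras through Kazhdan's (\cite{Kaz86}). Badulescu (\cite{Bad02}) and Ganapathy (\cite{Gan15}) showed, for inner forms of $\GL_n$ and for split groups respectively, that Kazhdan's isomorphism respects discrete series and formal degrees. The paper \cite{Gan15} also treats parabolic induction and Plancherel measures for split groups, and \cite{Gan22} constructs the isomorphism for all reductive groups. Ganapathy and Varma (\cite{GV17}) obtained in this way a local Langlands correspondence for \emph{split} classical groups, under restrictions on $p$ that exclude $p=2$.

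Recently Anantha Krishna (\cite{AK26}) has applied close local fields to the formal degree conjecture itself, drawing on these works. So the idea of transferring the conjecture from characteristic zero is not new, and we claim no priority for Theorem \ref{thm: main}\eqref{degree} when $G$ is split and $p$ is allowed in \cite{GV17}. The conjecture is also known for special families of representations of general groups, such as unipotent representations (\cite{FOS22}) and constituents of principal series (\cite{Ric26}).

To our knowledge, \eqref{degree} is new in general rank for all classical groups in characteristic $2$, and for unitary and nonsplit orthogonal groups. The formula \eqref{eqn: HII}, with its exact constant, also appears to be new in positive characteristic.

\subsection{Using the Plancherel formula to bound ramification}

We approximate $F$ by a sequence of $p$-adic fields $F_i$. A discrete series representation $\pi$ of $G$ gives discrete series representations $\pi_i$ of groups $G_i$ over $F_i$, and these have parameters $\phi_{\pi_i}$. To bring $\phi_{\pi_i}$ back to $F$, one needs a bound on its ramification that is independent of $i$. In \cite{GV17} such a bound comes from depth estimates for endoscopic transfer, which carry restrictions on $p$.

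We get the bound from the $p$-adic case of \eqref{eqn: HII}. Add a hyperbolic plane to $V$, and consider the Plancherel density of the larger group along the family induced from $|\cdot|^s\otimes\pi_i$. Its geometric mean, divided by $d(\pi_i)$, determines the Artin conductor of $\std(\phi_{\pi_i})$. Both the density and $d(\pi_i)$ are independent of $i$, so the conductor is too. For general linear groups, the computation of conductors from Plancherel measures goes back to \cite{BHK98}.

This argument needs a Kazhdan isomorphism for nonsplit groups that respects parabolic induction and the canonical Haar measure. We give a self-contained construction for classical groups. Its use of a finite presentation is Kazhdan's idea, and the ring $A$ over which we work is a form of the families of close fields in \cite{LH24} and \cite{BI26}.

\subsection{The plan of the paper}
Section \ref{sec: notation} fixes notation and states the $p$-adic theorem that we use. Section \ref{sec: Hecke} shows that Plancherel densities over $F$ and over $F_i$ agree. Section \ref{sec: parameters} constructs $\phi_\pi$ and compares it with $\cL(\pi)$. The proof of Theorem \ref{thm: main} is completed in Section \ref{sec: proof}.

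\section{Notation and review}\label{sec: notation}

In Subsections \ref{subsec: groups}--\ref{subsec: p-adic}, $F$ is a nonarchimedean local field of any characteristic, with ring of integers $\mO$ and residue field $\FF_q$. An algebraic group and its group of rational points are denoted by the same letter.

\subsection{Classical groups and their parameters}\label{subsec: groups}

\subsubsection{The groups}
Let $V$ be a nondegenerate symplectic or quadratic space over $E=F$, or a nondegenerate Hermitian space over a separable quadratic extension $E/F$. A quadratic form $Q$ is called nondegenerate if its discriminant (half-discriminant, in odd dimension) is nonzero. We write $\langle\ ,\ \rangle$ for the given form, or for the polar form of $Q$. It is linear in the first variable. A vector $v$ is isotropic if $Q(v)=0$ in the quadratic case, and if $\langle v,v\rangle=0$ otherwise. The hyperbolic plane $\HH$ has a basis of isotropic vectors $e,f$ with $\langle e,f\rangle=1$.

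Let $G(V)$ be $\mathrm{Sp}(V)$, $\SO(V)$ or $\mathrm U(V)$; see \cite[Appendix C]{Con14} for $\SO(V)$ over a general base. We call $G(V)$ \emph{classical}, except that $\SO(\HH)=\GL_1$ is counted as a general linear group. Classical groups then have compact center, and their Levi subgroups have the form
\[ M=\GL_{r_1}(E)\times\dots\times\GL_{r_k}(E)\times G(V'), \]
with $G(V')$ classical and possibly trivial.

\subsubsection{The parameters}
A \emph{parameter} of a classical group $G$ is an $L$-parameter $\phi\colon W_F\times\SL_2(\CC)\to{}^LG$ that is bounded on $W_F$. Two parameters are equivalent if they are conjugate under $\hat G$, or under $\mathrm O_{2n}(\CC)$ when $\hat G=\SO_{2n}(\CC)$. The class of $\phi$ is determined by $\std(\phi)$. This is \cite[Theorem 8.1]{GGP12}, whose proof concerns complex representations and does not involve the characteristic of $F$.

The representation $\Ad\circ\phi$ on $\Lie\hat G$ and the order of $S_\phi=\pi_0(Z_{\hat G}(\phi))$ depend only on the class of $\phi$. We call $\phi$ discrete if $Z_{\hat G}(\phi)$ is finite. In that case every irreducible summand of $\std(\phi)$ is conjugate-self-dual (self-dual, if $E=F$).

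Write $\phi_\tau$ for the Langlands parameter of an irreducible representation $\tau$ of $\GL_r(E)$, and $c$ for the conjugation of $E/F$. Suppose that $\sigma=\tau_1\otimes\dots\otimes\tau_k\otimes\pi'$ is a discrete series representation of $M$, and that $\phi_{\pi'}$ has been defined (a trivial group has only one parameter). The inclusion ${}^LM\subset{}^LG$ then gives a parameter $\phi_\sigma$ of $G$, with
\begin{equation}\label{eqn: Levi parameter}
\std(\phi_\sigma)=\std(\phi_{\pi'})\oplus\bigoplus_j\big(\phi_{\tau_j}\oplus{}^c\phi_{\tau_j}^\vee\big).
\end{equation}

\subsubsection{Gamma factors}
Let $U$ be a representation of $W_F\times\SL_2(\CC)$ that is bounded on $W_F$. If $\gamma(s,U,\psi)$ vanishes to order $n$ at $0$, let $\gamma^*(0,U,\psi)$ be the value at $0$ of $(1-q^{-s})^{-n}\gamma(s,U,\psi)$.

Replacing $\psi(x)$ by $\psi(ax)$ multiplies both sides of \eqref{eqn: HII} by $|a|^{-\dim G/2}$. We therefore assume, for every field that we use, that $\mO$ is the largest fractional ideal on which $\psi$ is trivial, and we usually omit $\psi$. With $a(U)$ the Artin conductor, we then have
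\begin{equation}\label{eqn: gamma}
|\gamma(s,U)|=q^{a(U)/2}\left|\frac{L(1-s,U^\vee)}{L(s,U)}\right|\qquad(\mathrm{Re}\,s=0).
\end{equation}
The inverses of these $L$-factors are products of terms $1-zq^{\pm s}$ with $|z|\le1$. By Jensen's formula,
\begin{equation}\label{eqn: mean}
\text{the mean of $\log|\gamma(s,U)|^2$ over a period of the imaginary axis is } a(U)\log q.
\end{equation}

We abbreviate $\Ind_{W_E}^{W_F}$ to $\Ind$. The semisimplification $U^{\sem}$ is the restriction of $U$ along $w\mapsto(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. It has the same gamma factor as $U$.

\subsection{Plancherel densities}\label{subsec: Plancherel}

We use the normalizations of \cite[Sections 1 and 2]{BP25}. Let $\omega_\ZZ$ generate the invariant differential forms of top degree on the Chevalley group scheme of the type of $G$. Its pullback to $G$ over $F^{\mathrm{sep}}$ is well defined up to sign. Its absolute value, with $\vol(\mO)=1$, is our Haar measure on $G$.

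For a Levi subgroup $M$, put $X_M=X^*(M)\otimes\sqrt{-1}\,\RR$, where $X^*(M)$ is the group of $F$-rational characters. Give it the measure $d\lambda$ for which $(2\pi\sqrt{-1}/\log q)X^*(M)$ has covolume $1$. Each $\lambda\in X_M$ defines a character $y\mapsto y^\lambda$ of $M$, with $y^{\chi\otimes s}=|\chi(y)|^s$. We write $\sigma_\lambda$ for the twist of $\sigma$ by this character.

Harish-Chandra's Plancherel theorem holds in all characteristics (\cite{Wal03}). We need the following part of it. Let $\sigma$ be a discrete series representation of $M$. Call $\lambda$ \emph{regular} if $\sigma_\lambda$ has trivial stabilizer in $N_G(M)/M$. The regular points form a dense open subset of $X_M$. Near a regular point, the normalized inductions $I_M^G(\sigma_\lambda)$ are irreducible and pairwise inequivalent, and the Plancherel measure on this family is
\begin{equation}\label{eqn: local density}
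\mu_G\big(I_M^G(\sigma_\lambda)\big)\,d\lambda.
\end{equation}
The density $\mu_G(I_M^G(\sigma_\lambda))$ is continuous on all of $X_M$, and is a constant multiple of Harish-Chandra's $\mu$-function of $\sigma_\lambda$. When $M=G$ is classical, it is $d(\sigma)$.

\begin{notn}
Let $G=G(V)$ be a nontrivial classical group and $r\ge1$. Put $G^+=G(V\oplus\HH^r)$, which has the Levi subgroup $\GL_r(E)\times G$. We write $\tau_s\rtimes\pi$ for the representation of $G^+$ induced from $\tau|\det|_E^s\otimes\pi$. The pair $(\phi_\tau|\cdot|_E^s,\phi)$ acts on the Lie algebra of the dual unipotent radical by
\begin{equation}\label{eqn: radical}
\Ind(\phi_\tau\otimes\std(\phi)^\vee)|\cdot|^s\ \oplus\ (R\circ\phi_\tau)|\cdot|^{2s},
\end{equation}
where $R$ is the symmetric square, the exterior square or an Asai representation, according to the type of $V$. Set
\[ m(s;\tau,\phi)=\big|\gamma(s,\Ind(\phi_\tau\otimes\std(\phi)^\vee))\,\gamma(2s,R\circ\phi_\tau)\big|^2. \]
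\end{notn}

\begin{df}\label{df: attached}
A parameter $\phi$ of $G$ is \emph{attached} to a discrete series representation $\pi$ if the following holds. For every $r\ge1$ and every unitary supercuspidal representation $\tau$ of $\GL_r(E)$, the functions $\mu_{G^+}(\tau_s\rtimes\pi)$ and $m(s;\tau,\phi)$ on the imaginary axis are positive multiples of each other.
\end{df}

\subsection{A review of the results in characteristic zero}\label{subsec: p-adic}

When $F$ is $p$-adic, the local Langlands correspondence assigns a class of discrete parameters $\phi_\pi$ to each discrete series representation $\pi$ of a classical group (\cite{Art13}, \cite{Moe14}, \cite{Mok15}, \cite{KMSW14}, \cite{Ish24}).

\begin{thm}[Beuzart-Plessis; Ichino, Lapid and Mao]\label{thm: p-adic}
If $F$ has characteristic zero, then \eqref{eqn: HII} holds for every classical group $G$, every Levi subgroup $M$ (including $M=G$), every discrete series representation $\sigma$ of $M$, and almost all $\lambda\in X_M$.
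\end{thm}
\begin{proof}[References]
For unitary groups see \cite[Section 5]{BP21}. For symplectic and even orthogonal groups see \cite[Theorem 1.1]{BP25}. For odd orthogonal groups, the case $M=G$ is in \cite[Section 5]{ILM17}; the correspondence assumed there is provided by \cite{Art13} and \cite{Ish24}. The case of general $M$ then follows, as explained in \cite[Section 1.3]{BP25}, from the formal degree formula for $\GL_r$ (\cite{HII08}) and the normalization of intertwining operators (\cite[Section 2.3]{Art13}, \cite{Ish24}).
\end{proof}

Our theorem depends on the endoscopic classification through Theorem \ref{thm: p-adic}. The last prerequisites of that classification are the subject of \cite{AGIKMS} and \cite{HD26}. We cite these two works, and \cite{BP25} and \cite{KMSW14}, as preprints.

\begin{cor}\label{cor: exact}
Let $F$ have characteristic zero. Let $\pi$ be a discrete series representation of a nontrivial classical group $G$, and $\tau$ a unitary supercuspidal representation of $\GL_r(E)$. For all imaginary $s$,
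\[ \mu_{G^+}(\tau_s\rtimes\pi)=d(\pi)\,|\gamma^*(0,\Ind(\phi_\tau\otimes\phi_\tau^\vee))|\;m(s;\tau,\phi_\pi). \]
\end{cor}
\begin{proof}
Let $\phi^+$ be the parameter \eqref{eqn: Levi parameter} of $\tau_s\rtimes\pi$. Then $\Ad\circ\phi^+$ is the sum of $\Ad\circ\phi_\pi$, of $\Ind(\phi_\tau\otimes\phi_\tau^\vee)$, of \eqref{eqn: radical}, and of the dual of \eqref{eqn: radical}. For $s$ outside a discrete set, $m(s;\tau,\phi_\pi)\neq0$, and $\phi_\tau|\cdot|_E^s$ is not conjugate-self-dual. The centralizer of $\phi^+$ is then $\CC^\times\times Z_{\hat G}(\phi_\pi)$. Theorem \ref{thm: p-adic}, applied to $G^+$ and to $G$, gives the formula for almost all $s$. Both sides are continuous in $s$.
\end{proof}

\subsection{Approximating a local function field}

From now on $F=\FF_q(\!(t)\!)$.

\subsubsection{The fields}
For $i\ge1$, let $F_i=W(\FF_q)[1/p](\varpi_i)$ with $\varpi_i^i=p$, and let $\mO_i$ be its ring of integers. For $l\le i$ we identify $\mO_i/\varpi_i^l$ with $\mO/t^l$, sending $\varpi_i$ to $t$. The index $i=\infty$ refers to $F$ itself, with $\varpi_\infty=t$.

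We say that $x_i\in F_i$ \emph{converges} to $x\in F$ if there is an $N$ such that, for each $l$ and all large $i$, the elements $\varpi_i^Nx_i$ and $t^Nx$ are integral and agree in $\mO/t^l$. The same definition applies along any infinite set of indices. The following facts are immediate.
\begin{itemize}
\item Limits respect sums and products, and every element of $F$ is a limit.
\item If $x_i\to x\ne0$, then $|x_i|=|x|$ for large $i$, and $x_i^{-1}\to x^{-1}$. Also, $x_i\to0$ if and only if $|x_i|\to0$.
\item Every bounded sequence has a convergent subsequence.
\end{itemize}

Let $A$ be the ring of convergent sequences, modulo those that are eventually zero. It is local with residue field $F$, and it is Henselian by Newton's method. A finitely presented object over $A$ has a fiber over $F_i$ for large $i$. If $\mathcal X$ is a smooth $A$-scheme, every $x\in\mathcal X(F)$ comes from a point $(x_i)\in\mathcal X(A)$, which we call a \emph{lift} of $x$.

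\subsubsection{The groups}
If $E\neq F$, write $\mO_E=\mO[\theta]$, where the minimal polynomial of $\theta$ is either Eisenstein or irreducible modulo $t$. Lifting this polynomial gives a quadratic \'etale $A$-algebra. For large $i$ its fibers are fields $E_i$, with $\mO_{E_i}=\mO_i[\theta_i]$.

Write $V=V_0\oplus\HH^k$ with $V_0$ anisotropic, and lift the coefficients of the form on $V_0$ to $A$. This gives a reductive $A$-group scheme with fibers $G(V)$ and $G(V_i)$. The spaces $V_{0,i}$ are anisotropic for large $i$, since isotropic vectors of norm $1$ would have a subsequence converging to one in $V_0$. We lift $\GL_r(E)$, and products, in the obvious way.

\begin{notn}\label{notn: G}
Let $G$ be a product of groups $\GL_r(E)$ and at most one classical group. Let $\cG$ be its lift to $A$, with fibers $G_i$.
\begin{enumerate}[(i)]
\item $\cS\subset\cG$ is the diagonal split torus. Its fibers $S$ and $S_i$ are maximal split, and have the same root system, for large $i$. We fix positive roots, and write $\Lambda^+\subset X_*(\cS)$ for the finitely generated monoid of dominant cocharacters. Parabolic and Levi subgroups containing $S$ are defined by cocharacters of $S$, so they lift to smooth subgroup schemes of $\cG$. For such a Levi subgroup we identify $X^*(M)$ with $X^*(M_i)$.
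\item We embed $\cG$ in $\GL_n$ over $A$ by its natural module. As a basis we use the standard and hyperbolic basis vectors and a basis of $V_0$, multiplied by $1$ and $\theta$ if $E\ne F$. With $\|\cdot\|$ the maximum norm, we put, for $m\ge1$, $b\geq 1$ and $i\le\infty$,
\[ K_i^m=\{g\in G_i:\|g-1\|\le q^{-m}\},\qquad B_i(b)=\{g\in G_i:\|g\|,\|g^{-1}\|\le b\}. \]
The index $\infty$ is usually dropped.
\end{enumerate}
\end{notn}

A sequence $g_i\in B_i(b)$ has a subsequence converging to an element of $B(b)$. If $g_i\to g$, then for all large $i$,
\begin{equation}\label{eqn: membership}
g_i\in K_i^m\iff g\in K^m.
\end{equation}

\subsection{Deligne's isomorphism (\cite{Del84})}\label{subsec: Deligne}

Let $I^l$ denote the $l$-th upper ramification subgroup. For $i\ge l$, our identifications of truncated rings and uniformizers give an isomorphism
\[ W_F/I_F^l\cong W_{F_i}/I_{F_i}^l. \]
It respects Frobenius elements and the upper filtration, hence $L$-factors and Artin conductors (\cite[3.5, 3.7]{Del84}). If $l$ is large, and $i$ is large relative to $l$, then $E$ corresponds to $E_i$. We choose the isomorphism in its inner class so that it restricts to the Deligne isomorphism for $E$ and $E_i$ defined by $\theta\mapsto\theta_i$ (\cite[3.4]{Del84}).

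For an even orthogonal group, the discriminant algebras of $V$ and $V_i$ correspond in the same way. Indeed, they are the fibers of a quadratic \'etale algebra over the Henselian ring $A$, which is determined by its closed fiber. So we may identify the finite forms of ${}^LG$ and ${}^LG_i$.

We obtain a bijection $\phi\mapsto\phi^{(i)}$ between the parameters of $G$ and of $G_i$ that are trivial on $I^l$, and likewise for $\GL_r(E)$. It preserves centralizers, and it commutes with \eqref{eqn: Levi parameter} and with unramified twists. By \eqref{eqn: gamma}, it preserves $m(s;\tau,\phi)$ and the right-hand side of \eqref{eqn: HII}.

\section{Hecke algebras, parabolic induction and Plancherel densities}\label{sec: Hecke}

In this section $G$ is as in Notation \ref{notn: G}. We regard the Hecke algebra $\cH(G)$ as an algebra of measures. Write $e_K$ for the Haar probability measure of a compact open subgroup $K$, and $\cH(G,K)=e_K\cH(G)e_K$. When $K$ is understood, put $h_g=e_K\delta_ge_K$. These elements form a basis of $\cH(G,K)$, indexed by $K\backslash G/K$.

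\subsection{Cosets and volumes}

\begin{lm}\label{lm: cosets}
Let $K=K^m$. Let $Y\subset B(b)$ and $Y_i\subset B_i(b)$ be right invariant under $K$ and $K_i$. Assume that each element of $Y$ has a lift that lies in $Y_i$ for large $i$. Assume also that $Y$ contains every limit, along a subsequence, of elements of the $Y_i$. Then any lifts of a set of representatives for $Y/K$ represent $Y_i/K_i$ for large $i$. The same holds with left and right exchanged.
\end{lm}
\begin{proof}
Let $y^1,\dots,y^a$ be the representatives. By \eqref{eqn: membership}, for large $i$ the cosets $y_i^jK_i$ are distinct and do not depend on the lifts. In particular they lie in $Y_i$. Suppose that infinitely many $Y_i$ contain an element $z_i$ outside these cosets. A subsequence converges to an element of some $y^jK$. Then $(y_i^j)^{-1}z_i\in K_i$ far along this subsequence, a contradiction.
\end{proof}

The lemma applies to $Y=B(b)$, and to $Y=K^{m_0}$ for $m_0\le m$.

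\begin{lm}\label{lm: lifts}
To each $h\in\cH(G)$ one can assign a sequence $h_i\in\cH(G_i)$, well defined for large $i$ and called the lift of $h$. The assignment is linear and multiplicative, and the lift of $e_{K^m}\delta_ge_{K^{m'}}$ is $e_{K_i^m}\delta_{g_i}e_{K_i^{m'}}$.
\end{lm}
\begin{proof}
Fix $K=K^m$. If $g'=kgk'$ with $k,k'\in K$, then $(k_ig_i)^{-1}g_i'\to k'$, so $K_ig_i'K_i=K_ig_iK_i$ for large $i$. Hence $h_g\mapsto(h_{g_i})$ defines a linear map on $\cH(G,K)$.

Let $K'=K^{m'}$ with $m'\ge m$, and let $k^1,\dots,k^a$ represent $K/K'$. Then $e_K=a^{-1}\sum_j\delta_{k^j}e_{K'}$, and by Lemma \ref{lm: cosets} the same identity holds in $G_i$ for large $i$. As $K'$ is normal in $K$, this shows that the maps for different $m$ are compatible, and gives the last assertion.

Finally, given $g$ and $g'$, take $m'$ with $q^{m'-m}\ge\|g\|\,\|g^{-1}\|$. Then $gK'g^{-1}\subset K$, so $h_gh_{g'}=a^{-1}\sum_jh_{gk^jg'}$. The same computation is valid in $G_i$ for large $i$.
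\end{proof}

\begin{lm}\label{lm: volume}
For each $m$, we have $\vol(K_i^m)=\vol(K^m)$ for large $i$.
\end{lm}
\begin{proof}
\'Etale locally on $A$, $\cG$ is a Chevalley group scheme, whose automorphisms preserve $\omega_\ZZ$ up to sign. So $\omega_\ZZ^{\otimes2}$ descends to $\cG$. It has the form $u\,\omega^{\otimes2}$, where $u\in A^\times$ and $\omega$ generates the invariant forms of top degree on $\cG$. The Haar measure of $G_i$ is $|u_i|^{1/2}|\omega_i|$, and $|u_i|=|u_\infty|$ for large $i$.

Choose $d=\dim G$ entries $z=(z_1,\dots,z_d)$ of the matrix $g-1$ that are \'etale coordinates along the identity section. Near this section, $\cG$ is cut out by equations whose Jacobian in the other entries is a unit, and $\omega=w\,dz_1\wedge\dots\wedge dz_d$ with $w$ a unit. The estimates in the implicit function theorem depend only on upper bounds for finitely many elements of $A$, and on the absolute values of finitely many units of $A$. They are therefore uniform in large $i\le\infty$.

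Hence there are $m_0\le m_1$, independent of $i$, such that $z$ maps
\[ Y_i=\{g\in K_i^{m_0}: z(g)\in(\varpi_i^{m_1}\mO_i)^d\} \]
bijectively onto $(\varpi_i^{m_1}\mO_i)^d$, and $|w_i|=|w_\infty(1)|$ on $Y_i$. So $\vol(Y_i)=\vol(Y_\infty)$. Let $m'=\max(m,m_1)$. By Lemma \ref{lm: cosets}, the numbers of $K_i^{m'}$-cosets in $Y_i$ and in $K_i^m$ are independent of large $i\le\infty$. The lemma follows.
\end{proof}

\subsection{The isomorphism of Hecke algebras}

\begin{pro}\label{pro: Cartan}
There is a constant $b$ such that, for all large $i\le\infty$,
\[ G_i=\bigcup_{\nu\in\Lambda^+}B_i(b)\,\nu(\varpi_i)\,B_i(b). \]
\end{pro}
\begin{proof}
In this proof ``bounded'' means bounded, together with the inverse, independently of $i$. The normalizer of $\cS$ is smooth, so representatives of the Weyl group lift to it. We may therefore allow all $\nu\in X_*(\cS)$. We may also treat the factors of $G$ separately. For $\GL_r(E)$ the assertion follows from the theory of elementary divisors. So let $G=G(V)$ be classical, with $V=V_0\oplus\HH^k$. We use induction on $k$.

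Let $k=0$. There is an $\epsilon>0$ such that $|Q(v)|$, or $|\langle v,v\rangle|$, is at least $\epsilon\|v\|^2$ on $V_i$ for all large $i\le\infty$. Otherwise, passing to a limit would give a nonzero isotropic vector in $V$. Hence $G_i$ is bounded.

Let $k\ge1$, and write $V=Ee\oplus V'\oplus Ef$. Let $MN$ and $MN^-$ be the stabilizers of $Ee$ and $Ef$, so that $M=\GL_1(E)\times G(V')$. For each isotropic $v$ with $\langle v,f\rangle=1$, there is a unique $n^-\in N^-$ with $n^-e=v$. It fixes $f$, and sends $u\in V'$ to $u\pm\langle u,v\rangle f$. As $n^-$ is unipotent, it is bounded if $v$ is. The same holds for $N$, with $e$ and $f$ exchanged, and for every fiber.

The group $G$ is transitive on isotropic lines. By compactness, there are a finite set $\Sigma\subset G$ and an $\epsilon>0$ such that every isotropic $v\in V$ satisfies
\[ \max_{x\in\Sigma}|\langle v,xf\rangle|\ge\epsilon\|v\|,\qquad\max_{x\in\Sigma}|\langle xe,v\rangle|\ge\epsilon\|v\|. \]
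Lift $\Sigma$. For large $i$ these inequalities also hold in $V_i$, since counterexamples of norm $1$ would have a subsequence converging to a counterexample in $V$.

Given $g\in G_i$, choose $x,y\in\Sigma$ maximizing $|\langle gy_ie,x_if\rangle|$. Put $g'=x_i^{-1}gy_i$ and $a=\langle g'e,f\rangle$. The inequalities, applied to $gy_ie$ and to $g^{-1}x_if$, show that $a\ne0$ and that the vectors $a^{-1}g'e$ and $c(a)^{-1}g'^{-1}f$ are bounded. Choose $n^-\in N_i^-$ with $n^-e=a^{-1}g'e$. Then $g'=n^-zn$ with $z\in M_i$ and $n\in N_i$, and $n^{-1}f=c(a)^{-1}g'^{-1}f$. So $n^-$ and $n$ are bounded. We conclude by applying the induction hypothesis to $z$.
\end{proof}

For $h\in\cH(G,K)$, let $T(h)=h(K)$ be the mass that $h$ gives to $K$. Let $*$ be the antilinear involution with $h_g^*=h_{g^{-1}}$. Then $T(h^*h)>0$ for $h\ne0$.

\begin{pro}\label{pro: Hecke}
Let $K=K^m$. For large $i$ there are algebra isomorphisms
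\[ \kappa_i\colon\cH(G,K)\to\cH(G_i,K_i) \]
with the following properties.
\begin{enumerate}[(i)]
\item\label{agrees} For each $h$, we have $\kappa_i(h)=h_i$ for large $i$.
\item\label{Hilbert} $\kappa_i$ preserves $T$ and $*$. It maps the basis $\{h_g\}$ onto the corresponding basis, and the resulting bijection of double cosets preserves volumes.
\end{enumerate}
Property \eqref{agrees} determines $\kappa_i$ for large $i$.
\end{pro}
\begin{proof}
Let $b$ be as in Proposition \ref{pro: Cartan}, and put $K'=K^{m'}$ with $q^{m'-m}\ge b^2$. By Bernstein's theorem (\cite[3.4]{Ber84}), the Hecke algebra of any compact open subgroup is a finite module over a finitely generated central subalgebra. It is therefore finitely presented. This already gives the last assertion.

Fix a finite presentation of $\cH(G,K')$. By Lemma \ref{lm: lifts}, the lifts of the generators satisfy the relations for large $i$. We obtain homomorphisms $\kappa_i'\colon\cH(G,K')\to\cH(G_i,K_i')$. They satisfy \eqref{agrees}, because every element is a polynomial in the generators.

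Put $t_\nu=e_{K'}\delta_{\nu(t)}e_{K'}$. The group $K'$ has an Iwahori factorization with respect to our positive roots, inherited from $\GL_n$ (use \cite[Proposition 2.1.8]{CGP15}). For $\nu\in\Lambda^+$, conjugation by $\nu(t)$ maps the positive factor into itself, and conjugation by $\nu(t)^{-1}$ does the same for the negative factor. Hence $t_\nu t_{\nu'}=t_{\nu+\nu'}$ for $\nu,\nu'\in\Lambda^+$. The same holds in $G_i$.

Choose a finite set $C$ with $B(b)=KC=CK$. By Lemma \ref{lm: cosets}, $B_i(b)=K_iC_i=C_iK_i$ for large $i$. By the choice of $m'$, for $x,y\in C$ the elements $e_K\delta_x$ and $\delta_ye_K$ lie in $\cH(G,K')$, and
\[ h_{x\nu(t)y}=(e_K\delta_x)\,t_\nu\,(\delta_ye_K). \]
The same holds in $G_i$. Take $i$ so large that $\kappa_i'$ agrees with lifting on the following finite set: $e_K$, the elements $e_K\delta_x$ and $\delta_xe_K$ for $x\in C$, and the $t_\nu$ for $\nu$ in a finite generating set of $\Lambda^+$. Then $\kappa_i'$ restricts to a homomorphism $\kappa_i\colon\cH(G,K)\to\cH(G_i,K_i)$, and
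\begin{equation}\label{eqn: basis}
\kappa_i(h_{x\nu(t)y})=h_{x_i\nu(\varpi_i)y_i}\qquad\text{for all }x,y\in C\text{ and all }\nu\in\Lambda^+.
\end{equation}
By Proposition \ref{pro: Cartan}, $\kappa_i$ maps the basis onto the basis.

Now $T(h_g)$ is $1$ if $g\in K$, and $0$ otherwise. If $x_i\nu(\varpi_i)y_i\in K_i$ for some large $i\le\infty$, then $\nu(\varpi_i)\in B_i(b^2)$. This confines $\nu$ to a finite set independent of $i$. So \eqref{eqn: membership} and \eqref{eqn: basis} give $T\circ\kappa_i=T$ for large $i$. If $\kappa_i(h)=0$, it follows that $T(h^*h)=0$, and so $h=0$. Thus $\kappa_i$ is an isomorphism.

Finally, $h_{g^{-1}}$ is the only basis element $h$ with $T(h_gh)\ne0$, and $T(h_gh_{g^{-1}})=\vol(K)/\vol(KgK)$. Together with Lemma \ref{lm: volume}, this proves the rest of \eqref{Hilbert}.
\end{proof}

\begin{df}
Let $\pi$ be an irreducible smooth representation of $G$, and choose $K=K^m$ with $\pi^K\ne0$. For large $i$, the \emph{transfer} $\pi_i$ is the irreducible representation of $G_i$ such that $\pi_i^{K_i}\cong\pi^K$ through $\kappa_i$.
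\end{df}

By the last assertion of Proposition \ref{pro: Hecke}, two choices of $m$ give the same $\pi_i$ for large $i$. For the same reason, transfer commutes with external tensor products.

\subsection{Properties of the transfer}

\begin{lm}\label{lm: discrete}
If $\pi$ is a discrete series representation, then so is $\pi_i$ for large $i$.
\end{lm}
\begin{proof}
Let $Z$ be the group of elements $\nu(t)$, where $\nu\in X_*(\cS)$ is central. It is finitely generated, and cocompact in the center of $G$. Define $Z_i\cong Z$ in the same way. For large $i$, $\kappa_i$ is equivariant for $Z\cong Z_i$, so $\pi_i$ has unitary central character. The value at $g$ of a bi-$K$-invariant matrix coefficient of $\pi$ is a matrix coefficient of $\pi(h_g)$. By Proposition \ref{pro: Hecke}\eqref{Hilbert}, corresponding coefficients of $\pi$ and $\pi_i$ have the same $L^2$-norm on $G/Z$ and on $G_i/Z_i$.
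\end{proof}

\begin{lm}\label{lm: GL}
Let $\tau$ be an irreducible representation of $\GL_r(E)$. Then $\phi_{\tau_i}=\phi_\tau^{(i)}$ for large $i$.
\end{lm}
\begin{proof}
Write $g=kak'$, with $k,k'\in\GL_r(\mO_E)$ and $a$ a diagonal matrix of powers of a uniformizer. Kazhdan's isomorphism sends $h_g$ to the element obtained by matching $k$ and $k'$ modulo $t^m$, and matching the uniformizers. It thus satisfies Proposition \ref{pro: Hecke}\eqref{agrees}, and equals $\kappa_i$ for large $i$. The lemma is now the following known result (\cite[Theorem 6.1]{ABPS16}; see also \cite{Gan15}): if two fields are sufficiently close, in terms of $r$ and the depth of $\tau$, then the local Langlands correspondence for $\GL_r$ carries the Kazhdan transfer of $\tau$ to the Deligne transfer of $\phi_\tau$.
\end{proof}

\begin{pro}\label{pro: induction}
Let $P=MN$ be a parabolic subgroup with $S\subset M$. Let $\sigma$ be an irreducible representation of $M$, and $K=K^m$. For large $i$, the following holds for all $\lambda\in X_M$ at once: the modules $I_P^G(\sigma_\lambda)^K$ and $I_{P_i}^{G_i}((\sigma_i)_\lambda)^{K_i}$ are isomorphic through $\kappa_i$.
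\end{pro}
\begin{proof}
Let $X$ be a set of representatives for the finite set $P\backslash G/K$. Let $D\subset G$ be a finite set such that the $h_g$, $g\in D$, generate $\cH(G,K)$. Lift $X$ and $D$. Choose $K'=K^{m'}\subset K$ so small that the following hold. First, $K_i'$ lies in $y_iK_iy_i^{-1}$ for all $y\in X\cup D$ and all large $i\le\infty$. Second, $\sigma^J\ne0$, where $J=M\cap K'$. Let $k^1,\dots,k^a$ represent $K/K'$, and write $\bar u$ for the image in $M$ of $u\in P$.

For $x\in X$, $g\in D$ and $1\le j\le a$, choose $u\in P$ and $x'\in X$, depending on $(x,g,j)$, with
\begin{equation}\label{eqn: cocycle}
xk^jg\in u\,x'K.
\end{equation}
Lift $u$ to $u_i\in P_i$. By \eqref{eqn: membership}, $x_ik_i^jg_i\in u_ix_i'K_i$ for large $i$.

We claim that the $x_i$ represent $P_i\backslash G_i/K_i$ for large $i$. By the lifted relations and Lemma \ref{lm: cosets}, the set $\bigcup_xP_ix_iK_i$ is stable under right multiplication by each $K_ig_iK_i$ with $g\in D$. These double cosets generate $G_i$ as a monoid, because the $h_{g_i}=\kappa_i(h_g)$ generate $\cH(G_i,K_i)$. So the union is $G_i$. Next suppose that $x,y\in X$, and that $y_i\in v_ix_iK_i$ with $v_i\in P_i$ for infinitely many $i$. The $v_i$ are bounded, and passing to a limit gives $y\in PxK$. Hence $y=x$, which proves the claim.

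Let $L_x\supset J$ be the image of $P\cap xKx^{-1}$ in $M$, and define $L_{x,i}$ in the same way. Elements of $P\cap xKx^{-1}$ lift to $P_i\cap x_iK_ix_i^{-1}$. Conversely, the latter groups are uniformly bounded, and limits of their elements lie in the former. So Lemma \ref{lm: cosets} applies to $L_x\subset M$, and shows that $e_{L_x}$ lifts to $e_{L_{x,i}}$.

Evaluation on $X$ identifies $I_P^G(\sigma_\lambda)^K$ with $\bigoplus_x\sigma(e_{L_x})\sigma^J$. By \eqref{eqn: cocycle}, the generator $h_g$ acts by
\[ (h_g\varphi)(x)=\frac1a\sum_{j=1}^a\Delta_P(u)^{1/2}\;\bar u^{\lambda}\;\sigma(e_J\delta_{\bar u}e_J)\,\varphi(x'), \]
where $\Delta_P$ is the modulus character. The idempotents $e_J$ can be inserted because $\varphi(x')$ and $(h_g\varphi)(x)$ are fixed by $J$. The same description holds for $G_i$.

Only finitely many $u$ occur. For large $i$, each of them satisfies $|\chi(\bar u_i)|=|\chi(\bar u)|$ for all $\chi\in X^*(M)$. So the scalars in the two formulas agree for every $\lambda$. For large $i$, the isomorphism $\sigma^J\cong\sigma_i^{J_i}$ also matches the actions of $e_{L_x}$ and $e_J\delta_{\bar u}e_J$ with those of their lifts. It therefore gives the required isomorphism of modules.
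\end{proof}

\begin{pro}\label{pro: density}
Let $G$ be classical, $M\supset S$ a Levi subgroup, and $\sigma$ a discrete series representation of $M$. For large $i$,
\[ \mu_G\big(I_M^G(\sigma_\lambda)\big)=\mu_{G_i}\big(I_{M_i}^{G_i}((\sigma_i)_\lambda)\big)\qquad\text{for all }\lambda\in X_M. \]
In particular, $d(\pi_i)=d(\pi)$ for a discrete series representation $\pi$ of $G$.
\end{pro}
\begin{proof}
The right-hand side makes sense by Lemma \ref{lm: discrete}. Choose $K=K^m$ with $I_M^G(\sigma_\lambda)^K\ne0$; this condition does not depend on $\lambda$.

We use the following standard fact (\cite[Section 3]{BHK11}). Taking $K$-fixed vectors identifies the space of irreducible tempered representations with nonzero $K$-fixed vectors with the dual of the reduced $C^*$-algebra of the Hilbert algebra $(\cH(G,K),*,T)$. Under this identification, the Plancherel measure of $G$ is $\vol(K)^{-1}$ times the measure that decomposes $T$. By Proposition \ref{pro: Hecke} and Lemma \ref{lm: volume}, $\kappa_i$ thus gives a bijection between these spaces for $G$ and $G_i$ that preserves Plancherel measures.

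The points $\lambda$ that are regular for both $\sigma$ and $\sigma_i$ form a dense open set. On this set, Proposition \ref{pro: induction} shows that the bijection sends $I_M^G(\sigma_\lambda)$ to $I_{M_i}^{G_i}((\sigma_i)_\lambda)$. By \eqref{eqn: local density}, the two densities agree there. By continuity, they agree everywhere.
\end{proof}

\section{The parameter of a discrete series representation}\label{sec: parameters}

Let $G=G(V)$ be a nontrivial classical group over $F$, and $\pi$ a discrete series representation of $G$.

\subsection{Uniqueness}

The next lemma is a variant of \cite[Lemma 12.3]{GS12}; see also \cite[Section 7]{DHKM24}. Let $U$ be a semisimple representation of $W_E\times\SL_2(\CC)$. For an irreducible unitary representation $\rho$ of $W_E$, put
\[ \Gamma(s;\rho,U)=\gamma(s,\Ind(\rho\otimes U^\vee),\psi)\,\gamma(-s,\Ind(\rho^\vee\otimes U),\bar\psi). \]
This is a rational function of $q^{-s}$. If $U$ is bounded on $W_E$, it equals $|\gamma(s,\Ind(\rho\otimes U^\vee))|^2$ on the imaginary axis.

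\begin{lm}\label{lm: converse}
The divisors of the functions $\Gamma(s;\rho,U)$, as $\rho$ varies, determine $U^{\sem}$. Among representations bounded on $W_E$, $U$ is determined by $U^{\sem}$.
\end{lm}
\begin{proof}
Fix $\rho$. For $x\in\CC$, let $n(x)$ be the multiplicity of $\rho|\cdot|_E^x$ in $U^{\sem}$. Compute $\Gamma$ from $U^{\sem}$, using the inductivity of $L$-factors. Its order of vanishing at $x$ is
\[ 2n(x)-n(x-1)-n(x+1). \]
Since $n(x)=0$ when $\mathrm{Re}\,x$ is large, these numbers determine $n$. This gives the first assertion. If $U$ is bounded, the multiplicity in $U$ of the product of $\rho$ with the $a$-dimensional irreducible representation of $\SL_2(\CC)$ is $n(\frac{a-1}2)-n(\frac{a+1}2)$.
\end{proof}

\begin{cor}\label{cor: unique}
At most one class of parameters is attached to $\pi$.
\end{cor}
\begin{proof}
Every $\rho$ as above is $\phi_\tau$ for a unitary supercuspidal $\tau$. If $\phi$ and $\phi'$ are attached to $\pi$, cancel the factor $\gamma(2s,R\circ\phi_\tau)$ in Definition \ref{df: attached}. Then $\Gamma(s;\rho,\std(\phi))$ and $\Gamma(s;\rho,\std(\phi'))$ are proportional on the imaginary axis, hence everywhere. By the lemma, $\std(\phi)\cong\std(\phi')$.
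\end{proof}

\subsection{Existence}

By Lemma \ref{lm: discrete}, for large $i$ the transfer $\pi_i$ has a discrete parameter $\phi_{\pi_i}$.

\begin{pro}\label{pro: conductor}
The conductor $a(\Ind\std(\phi_{\pi_i}))$ is independent of $i$ for large $i$. Consequently, there is an $l$ such that $\phi_{\pi_i}$ is trivial on $I_{F_i}^l$ for all large $i$.
\end{pro}
\begin{proof}
Take $r=1$, and let $\tau=\mathbf 1$ be the trivial character of $\GL_1(E)$. Its transfer is trivial. Corollary \ref{cor: exact} over $F_i$, combined with Proposition \ref{pro: density} for $G^+$ and for $G$, gives for large $i$ and all imaginary $s$
\[ \mu_{G^+}(\mathbf 1_s\rtimes\pi)=d(\pi)\,|\gamma^*(0,\Ind\mathbf 1)|\;|\gamma(2s,R\circ\mathbf 1)|^2\;|\gamma(s,\Ind\std(\phi_{\pi_i})^\vee)|^2. \]
The gamma factors here are taken over $F_i$. By Subsection \ref{subsec: Deligne}, the absolute values of the first two do not depend on large $i$. They are nonzero for almost all $s$. So the last factor does not depend on large $i$ either. By \eqref{eqn: mean} it determines the conductor, which proves the first assertion.

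A representation that is nontrivial on $I^l$ has conductor greater than $l$. Take $l$ at least equal to this common conductor, and large enough that $I^l$ acts trivially on $\hat G$. Since the standard representation is faithful on $\hat G$, the second assertion follows.
\end{proof}

\begin{lm}\label{lm: finite}
For each $l$, only finitely many classes of discrete parameters of $G$ are trivial on $I_F^l$.
\end{lm}
\begin{proof}
The irreducible representations $\rho$ of $W_E$ that occur in the standard representation of such a parameter are conjugate-self-dual, of bounded dimension and of bounded conductor. It suffices to show that there are finitely many of these.

The corresponding supercuspidal representations of $\GL_r(E)$ have fixed vectors under one compact open subgroup. By \cite{Ber84}, they fall into finitely many orbits under unramified twists. If $\rho$ and $\rho\otimes\chi$ are both conjugate-self-dual, with $\chi$ unramified, then $\rho\otimes\chi^2\cong\rho$. Taking determinants gives $\chi^{2r}=1$. So each orbit contributes finitely many $\rho$.
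\end{proof}

\begin{pro}\label{pro: existence}
There is a discrete parameter $\phi_\pi$ attached to $\pi$. It satisfies $\phi_{\pi_i}=\phi_\pi^{(i)}$ for all large $i$.
\end{pro}
\begin{proof}
Let $l$ be as in Proposition \ref{pro: conductor}. For large $i$, $\phi_{\pi_i}$ is the Deligne transfer of a discrete parameter of $G$ that is trivial on $I_F^l$. By Lemma \ref{lm: finite}, finitely many classes arise in this way. Let $\phi$ be any class that arises for infinitely many $i$.

Let $\tau$ be a unitary supercuspidal representation of $\GL_r(E)$. Choose $i$ with $\phi_{\pi_i}=\phi^{(i)}$, so large that Lemma \ref{lm: GL} applies to $\tau$ and Proposition \ref{pro: density} applies to $\tau\otimes\pi$. Then $\tau_i$ is unitary supercuspidal, and
\[ \mu_{G^+}(\tau_s\rtimes\pi)=\mu_{G_i^+}((\tau_i)_s\rtimes\pi_i),\qquad m(s;\tau,\phi)=m(s;\tau_i,\phi_{\pi_i}). \]
By Corollary \ref{cor: exact}, the right-hand sides are positive multiples of each other. Hence $\phi$ is attached to $\pi$. By Corollary \ref{cor: unique}, no other class arises infinitely often, which gives the second assertion.
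\end{proof}

\subsection{The case of quasi-split groups}

We use the following result of Gan and Lomel\'i (\cite[Theorem 6.1 and Corollary 6.4]{GLo18}). Let $MN$ be a parabolic subgroup of a quasi-split group over $F$, and let $\hat{\mathfrak n}$ be the representation of ${}^LM$ on the Lie algebra of the dual unipotent radical. Let $\sigma$ be an irreducible representation of $M$. As a function of the unramified character $\chi$, Harish-Chandra's $\mu$-function of $\sigma\otimes\chi$ is a nonzero constant times
\begin{equation}\label{eqn: GLo}
\gamma(0,\hat{\mathfrak n}\circ\cL(\sigma\otimes\chi),\psi)\;\gamma(0,\hat{\mathfrak n}^\vee\circ\cL(\sigma\otimes\chi),\bar\psi).
\end{equation}
In \cite{GLo18} the parameter is obtained by globalizing the supercuspidal support of $\sigma$. Its semisimplification is $\cL(\sigma)$ by \cite[Th\'eor\`eme 0.1]{GLa17}, and gamma factors depend only on the semisimplification.

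\begin{pro}\label{pro: GLa}
If $G$ is quasi-split, then $\std(\phi_\pi)^{\sem}\cong\std(\cL(\pi))$.
\end{pro}
\begin{proof}
The group $G^+$ is quasi-split. The map $\cL$ is compatible with products, twists and Weil restriction, and for $\GL_r$ it is the semisimplified local Langlands correspondence. So $\cL(\tau_s\otimes\pi)=(\phi_\tau|\cdot|_E^s,\cL(\pi))$ for unitary supercuspidal $\tau$. By \eqref{eqn: GLo} and \eqref{eqn: radical}, on the imaginary axis $\mu_{G^+}(\tau_s\rtimes\pi)$ is proportional to
\[ \Gamma(s;\phi_\tau,\std(\cL(\pi)))\;|\gamma(2s,R\circ\phi_\tau)|^2. \]
Since $\phi_\pi$ is attached to $\pi$, the functions $\Gamma(s;\phi_\tau,\std(\cL(\pi)))$ and $\Gamma(s;\phi_\tau,\std(\phi_\pi))$ are proportional. This holds for every $\tau$, so Lemma \ref{lm: converse} applies.
\end{proof}

\section{Assembling the proof}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
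Assertion \eqref{parameter} is Proposition \ref{pro: existence} together with Corollary \ref{cor: unique}. Assertion \eqref{GL} is Proposition \ref{pro: GLa} together with the second part of Lemma \ref{lm: converse}.

For \eqref{density}, we may conjugate $M$ so that it contains $S$. Write $\sigma=\tau_1\otimes\dots\otimes\tau_k\otimes\pi'$. For large $i$, its transfer $\sigma_i$ is the tensor product of the transfers of the factors. Apply Lemma \ref{lm: GL} to each $\tau_j$, and Proposition \ref{pro: existence} to $\pi'$ if $G(V')$ is nontrivial. We find that, for large $i$, the parameter of $(\sigma_i)_\lambda$ is $\phi_{\sigma_\lambda}^{(i)}$ for every $\lambda\in X_M$.

Fix one such $i$, large enough for Proposition \ref{pro: density}. For almost all $\lambda$,
\[ \mu_G\big(I_M^G(\sigma_\lambda)\big)
=\mu_{G_i}\big(I_{M_i}^{G_i}((\sigma_i)_\lambda)\big)
=\frac{|\gamma^*(0,\Ad\circ\phi_{\sigma_\lambda}^{(i)})|}{|S_{\phi_{\sigma_\lambda}^{(i)}}|}
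=\frac{|\gamma^*(0,\Ad\circ\phi_{\sigma_\lambda})|}{|S_{\phi_{\sigma_\lambda}}|}. \]
The three equalities are given by Proposition \ref{pro: density}, Theorem \ref{thm: p-adic} and Subsection \ref{subsec: Deligne}, in that order. This proves \eqref{density}.

Finally, take $M=G$ and $\sigma=\pi$. Then $X_M$ is a point, and the left-hand side is $d(\pi)$. Since $\phi_\pi$ is discrete, $\Ad\circ\phi_\pi$ does not contain the trivial representation, so its gamma factor does not vanish at $0$ and $\gamma^*=\gamma$. This proves \eqref{degree}.
\end{proof}

\end{document}
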